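\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{ass}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Tr}{Tr}

\title{A short proof of the linear expansion of mixing probabilities\\ in mixed-membership models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Degree-Corrected Mixed Membership (DCMM) model, node $i$ of a network divides itself among $K$ communities according to a probability vector $\pi_i$. Bhattacharya, Fan and Hou proved that the error of the Mixed-SCORE estimator of $\pi_i$ is a linear function of the noise, up to a uniformly small remainder, and built confidence intervals for memberships and their ranks on this fact. We give a short, self-contained proof. A change of basis of the leading eigenspace cancels exactly from the estimator, so one Neumann series replaces the separate analyses of the first and the remaining eigenvectors. A one-step recursion bounds all terms of the series. The proof needs fewer conditions, gives a remainder smaller by at least a factor $K$, and yields a formula for the linear term that contains no eigenvectors.
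\end{abstract}

\section{Introduction}
An author, a firm or a newspaper seldom belongs to a single group, and the networks that link such objects have nodes of very different degrees. The stochastic block model \cite{HLL} has been extended to allow for the first feature \cite{ABFX} and for the second \cite{KN}. The Degree-Corrected Mixed Membership (DCMM) model has both, and its membership vectors $\pi_i\in\R^K$ can be estimated by the Mixed-SCORE algorithm of Jin, Ke and Luo \cite{JKL}.

To attach a confidence interval to $\pi_i(k)$, or to the rank of node $i$ in community $k$, one needs more than a rate of convergence. The main theorem of Bhattacharya, Fan and Hou \cite[Theorem 6]{BFH} supplies what is needed: an expansion of $\wh\pi_i(k)-\pi_i(k)$ that is linear in the noise and uniform in $i$ and $k$. Their proof expands the first eigenpair by contour integrals and subtracts it from the adjacency matrix. It then compares the eigenvectors of the resulting matrix, whose noise is no longer independent, with leave-one-out copies. Finally it carries these expansions through each intermediate quantity of the algorithm.

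We prove the theorem without these steps. Apart from elementary linear algebra and Weyl's inequality, the only tool is the matrix Bernstein inequality. The argument draws on three lines of work.

\begin{enumerate}
\item Membership estimation: The model, the estimator and the population facts in Lemma~\ref{lem:pop} are from \cite{JKL}; the underlying cone is also studied in \cite{MSC18}. Error rates for related estimators appear in \cite{MSC21,KW} and, for multilayer networks, in \cite{PA}. We know of no proof of the expansion other than that of \cite{BFH}. It is a familiar fact, used for example in \cite{RCTP}, that barycentric coordinates are unchanged by linear maps. Our identity \eqref{eq:exact} extends this cancellation to the whole reconstruction step, including the SCORE denominators and the eigenvalue correction.

\item Row-wise perturbation theory: Expanding eigenvectors in powers of the noise is the method of \cite{EBW,CTP}. The closest predecessor of our Theorem~\ref{thm:spec} is due to Cape, Tang and Priebe \cite{CTP}. They assume a bounded condition number and polylogarithmic rank, and neither is available here. They also take row-wise bounds on powers of the noise as a hypothesis; such bounds are proved in \cite{EKYY,MSC21} by counting terms in high moments. We avoid the condition number by aligning the eigenvectors with a non-orthogonal matrix. We obtain the power bounds by applying the leave-one-out idea \cite{ZB,AFWZ} to the power iteration, much as \cite{ZB,MWCC} do for nonlinear iterations. A recent leave-one-out analysis of the resolvent of the noise is in \cite{LWW}.

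\item Vertex hunting: The stability of successive projection was established by Gillis and Vavasis \cite{GV}, on whom \cite{BFH} relies. When pure nodes are separated from the others, their strong convexity argument reduces to a variance identity, and we include it.
\end{enumerate}

Section~\ref{sec:problem} gives the model, the estimator and the eigenvector expansion. Section~\ref{sec:vh} treats vertex hunting. Section~\ref{sec:mr} states the main theorem and compares it with that of \cite{BFH}, and Section~\ref{sec:dist} deduces asymptotic normality. Section~\ref{sec:outline} isolates the two lemmas that drive the argument. The deferred proofs are in Section~\ref{sec:proofs}.

\section{Problem Formulation}\label{sec:problem}
We write $\|\cdot\|$ for the Euclidean and operator norms, $e_k$ for coordinate vectors and $\one$ for the vector of ones. The $i$th row of a matrix $A$, written as a column, is $A_i$, and $\|A\|_{2,\infty}=\max_i\|A_i\|$. For a square matrix, $\diag(A)$ is its diagonal part. Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on the constants in the assumptions below.

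\subsection{Model setting}
Let $K\ge2$. Let $\Pi\in\R^{n\times K}$ have probability vectors $\pi_1,\dots,\pi_n$ as rows, let $\Theta=\diag(\theta_1,\dots,\theta_n)$ with $\theta_i>0$, and let $P\in\R^{K\times K}$ be symmetric, nonnegative and nonsingular. The adjacency matrix $X$ is symmetric, and
\[
H=\Theta\Pi P\Pi^\top\Theta,\qquad W=X-H.
\]
The entries $X_{ij}$, $i\le j$, are independent, and $X_{ij}\sim\mathrm{Bernoulli}(H_{ij})$ for $i<j$. On the diagonal, either $X_{ii}\sim\mathrm{Bernoulli}(H_{ii})$ (self-loops) or $X_{ii}=0$ (no self-loops). One proof covers both cases, because it never requires $W_{ii}$ to be centred.

\begin{ass}\label{a:id}
The set $\VV_k=\{i:\pi_i=e_k\}$ of pure nodes is nonempty for every $k$, and $P$ has unit diagonal.
\end{ass}
The unit diagonal is the identifiability convention of \cite{JKL}. It is left implicit in \cite{BFH} but is used there too: without noise, the algorithm returns the vector proportional to $(\pi_i(k)P_{kk}^{1/2})_k$.

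Put $\theta=\max_i\theta_i$ and $G=K\,\Pi^\top\Theta^2\Pi/\sum_i\theta_i^2$. The following conditions are contained in Assumptions 2--5 of \cite{BFH}. All parameters, including $K$, may depend on $n$.

\begin{ass}\label{a:reg}
There are constants $C,c_1>0$ and a number $\beta_n\in(0,1]$ such that:
\begin{enumerate}
\item[(i)] $\theta\le C\min_i\theta_i$, and each of $\theta$, $\max_{k,l}P_{kl}$, $\|G\|$, $\|G^{-1}\|$ is at most $C$;
\item[(ii)] if $\lambda_1(PG)$ is the largest eigenvalue of $PG$, the other $K-1$ eigenvalues have moduli between $c_1\beta_n$ and $(1-c_1)\lambda_1(PG)$;
\item[(iii)] the right eigenvector for $\lambda_1(PG)$ has positive entries whose ratios are at most $C$.
\end{enumerate}
\end{ass}

Both assumptions are in force throughout. We use the four scales
\begin{equation}\label{eq:scales}
d=n\theta^2,\qquad \sigma=\frac{\beta_nd}{K},\qquad \delta=\frac{\sqrt{d\log n}}{\sigma},\qquad
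\varepsilon=\sqrt K\,\delta=\frac{K^{3/2}\sqrt{\log n}}{\sqrt n\,\beta_n\theta},
\end{equation}
and always suppose that $\varepsilon\le c_0$ for a sufficiently small constant $c_0$. Then $d\ge\log n$. Note also that $\sigma\delta^2\ge K\log n$.

\subsection{Estimation procedure}
Let $\wh\Lambda=\diag(\wh\lambda_1,\dots,\wh\lambda_K)$ list, in decreasing order, the $K$ eigenvalues of $X$ of largest modulus. Let $\wh U=[\wh u_1,\dots,\wh u_K]$ hold orthonormal eigenvectors for them. Define $\Lambda$ and $U=[u_1,\dots,u_K]$ from $H$ in the same way, so that $H=U\Lambda U^\top$. Signs are chosen so that $\one^\top u_1>0$ and $\wh u_1^\top u_1\ge0$. The estimator of \cite{BFH} is computed as follows.
\begin{itemize}
\item \textbf{SCORE step}: Form the points $\wh z_i=\wh U_i/\wh u_1(i)\in\R^K$. In \cite{BFH} these are written $(1,\wh r_i^\top)^\top$.
\item \textbf{Vertex Hunting step}: Obtain sets $\wh\VV_1,\dots,\wh\VV_K$ as in Section~\ref{sec:vh}.
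\item \textbf{Membership Reconstruction step}: For $V\in\R^{n\times K}$ and diagonal $\Gamma\in\R^{K\times K}$, define
\begin{equation}\label{eq:map}
z_j=\frac{V_j}{V_{j1}},\quad Be_k=\frac1{|\VV_k|}\sum_{j\in\VV_k}z_j,\quad
g_i=\diag(B^\top\Gamma B)^{1/2}B^{-1}z_i,\quad \cM_i(V,\Gamma)=\frac{g_i}{\one^\top g_i}.
\end{equation}
The estimate $\wh\pi_i$ is $\cM_i(\wh U,\wh\Lambda)$, computed with $\wh\VV_k$ in place of $\VV_k$.
\end{itemize}
In the notation of \cite{BFH}, $Be_k$ is the vertex $(1,\wh b_k^\top)^\top$, $B^{-1}z_i$ is $\wh a_i$, and $(B^\top\Gamma B)_{kk}^{-1/2}$ is $\wh c_k$. We write $z_i^*,B^*,g_i^*$ for the quantities in \eqref{eq:map} at $(V,\Gamma)=(U,\Lambda)$.

\begin{lem}\label{lem:pop}
We have $U=\Theta\Pi Q$, where $Q\Lambda Q^\top=P$, the singular values of $Q$ are $\asymp\sqrt{K/d}$, and the entries of $q=Qe_1$ are $\asymp d^{-1/2}$. Moreover,
\[
u_1(i)\asymp n^{-1/2},\qquad \|U\|_{2,\infty}\lesssim\sqrt{K/n},\qquad \sigma\lesssim|\lambda_k|\le(1-c_1)\lambda_1\quad(k\ge2).
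\]
The singular values of $B^*$ are $\asymp\sqrt K$, and $a_i^*=(B^*)^{-1}z_i^*$ is a probability vector, equal to $e_k$ for $i\in\VV_k$.
\end{lem}
\begin{proof}
Let $F=\Theta\Pi$. Then $F^\top F$ is $G$ times a scalar $\asymp d/K$. Since $U$ and $F$ have the same range, $U=FQ$ with $Q^\top F^\top FQ=I$, which gives the singular values of $Q$. From $U\Lambda U^\top=FPF^\top$ and $HU=U\Lambda$ we get $Q\Lambda Q^\top=P$ and
\begin{equation}\label{eq:similar}
PF^\top F=Q\Lambda Q^{-1}.
\end{equation}
Assumption~\ref{a:reg}(ii) now bounds the eigenvalues. By (iii), $q$ has comparable positive entries, and its norm is $\asymp\sqrt{K/d}$. The remaining claims follow from $U_i=\theta_iQ^\top\pi_i$, which gives $B^*=Q^\top\diag(q)^{-1}$ and $a_i^*(k)=q_k\pi_i(k)/q^\top\pi_i$.
\end{proof}

The next theorem is all that we need to know about the spectrum of $X$.

\begin{thm}\label{thm:spec}
With probability $1-O(n^{-10})$ we can write $\wh U=(U+Z)T$, where $T\in\R^{K\times K}$ has singular values $1+O(\delta)$, and
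\begin{align}
\sqrt n\,\|Z\|_{2,\infty}&\lesssim\varepsilon, & \sqrt n\,\|Z-WU\Lambda^{-1}\|_{2,\infty}&\lesssim\delta\varepsilon,\label{eq:Z}\\
\|T\wh\Lambda T^\top-\Lambda\|&\lesssim\sigma\delta^2, & \sqrt n\,\|\wh u_1-u_1\|_\infty&\lesssim\delta.\label{eq:T}
\end{align}
\end{thm}
\begin{proof}See Section~\ref{pf:spec}.\end{proof}

\section{Vertex Hunting}\label{sec:vh}
Successive projection starts from the vectors $\wh z_1,\dots,\wh z_n$. At step $k=1,\dots,K$ it records the index $i_k$ of a longest current vector, and projects all current vectors onto the orthogonal complement of that vector. Given a radius $\phi$, it returns
\[
\wh\VV_k=\{j:\|\wh z_j-\wh z_{i_k}\|\le\phi\},\qquad k=1,\dots,K.
\]
This is Algorithm 1 of \cite{BFH}. (The update is printed there with $\wh r_{i_k}$, which has the wrong dimension, in place of the current vector.) The separation of the pure nodes is measured by
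\[
\Delta_r=\min_k\min_{i\notin\VV_k}\|z_i^*-B^*e_k\|.
\]

\begin{thm}\label{thm:vh}
Suppose $\Delta_r>2\phi>C_{\rm SP}\,\varepsilon$ for a sufficiently large constant $C_{\rm SP}$. On the event of Theorem~\ref{thm:spec}, the output can be relabelled so that $\wh\VV_k=\VV_k$ for all $k$.
\end{thm}
\begin{proof}See Section~\ref{pf:vh}.\end{proof}

\section{Membership Reconstruction}\label{sec:mr}
We give the linear term in two forms. For $Z\in\R^{n\times K}$, put $E=\Theta^{-1}ZQ^{-1}$, and let $\bar E$ be the $K\times K$ matrix whose $k$th column is the average of $E_j$ over $j\in\VV_k$. Define the linear map
\begin{equation}\label{eq:L}
\cL_i(Z)=(I-\pi_i\one^\top)\big[E_i-\bar E\pi_i+\diag(P\bar E)\pi_i\big].
\end{equation}
The first form is $\cL_i(WU\Lambda^{-1})$. It involves no eigenvectors, since for this argument \eqref{eq:similar} gives
\[
E=\Theta^{-1}W\Theta\Pi\,(P\Pi^\top\Theta^2\Pi)^{-1}.
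\]

The second form is the term $\Delta\pi_i$ of \cite{BFH}. Complete $U$ to an orthonormal eigenbasis of $H$, with $\lambda_j=0$ for $j>K$. Put $N=\sum_{j=2}^n\frac{\lambda_1}{\lambda_1-\lambda_j}u_ju_j^\top$, $\bar U=[u_2,\dots,u_K]$, $\bar\Lambda=\diag(\lambda_2,\dots,\lambda_K)$, and
\begin{equation}\label{eq:dot}
\dot U=\big[\lambda_1^{-1}NWu_1,\ (W-u_1u_1^\top WN)\bar U\bar\Lambda^{-1}\big],\qquad
\dot\lambda=\Tr\big[Wu_1u_1^\top+2NWu_1u_1^\top\big].
\end{equation}
With $c_k^*=(B^{*\top}\Lambda B^*)_{kk}^{-1/2}$, set
\begin{equation}\label{eq:Dpi}
\begin{gathered}
\dot z_i=\frac{\dot U_i-\dot U_{i1}z_i^*}{u_1(i)},\qquad
\dot Be_k=\frac1{|\VV_k|}\sum_{j\in\VV_k}\dot z_j,\qquad
\dot a_i=(B^*)^{-1}(\dot z_i-\dot Ba_i^*),\\
\dot g_i(k)=\frac{\dot a_i(k)}{c_k^*}+c_k^*a_i^*(k)\Big(\frac{\dot\lambda}2+(B^{*\top}\Lambda\dot B)_{kk}\Big),\\
\Delta\pi_i(k)=\frac{\sum_{l\ne k}\big[\dot g_i(k)g_i^*(l)-\dot g_i(l)g_i^*(k)\big]}{(\one^\top g_i^*)^2}.
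\end{gathered}
\end{equation}
Here $\dot z_i$ and $\dot Be_k$ are the vectors $\Delta r_i$ and $\Delta b_k$ of \cite{BFH} with a zero prepended, and $\dot a_i$ is their $\Delta a_i$. Substituting $\dot g_i$ and $g_i^*(k)=a_i^*(k)/c_k^*$ in the last line gives the formula displayed in their Theorem 6.

\begin{thm}\label{thm:main}
Under Assumptions~\ref{a:id} and~\ref{a:reg} there are constants $c_0,C_{\rm SP}>0$ such that the following holds. If $\varepsilon\le c_0$ and $\Delta_r>2\phi>C_{\rm SP}\,\varepsilon$, then with probability $1-O(n^{-10})$, after one permutation of the estimated community labels,
\[
\max_i\big\|\wh\pi_i-\pi_i-\cL_i(WU\Lambda^{-1})\big\|_1\lesssim\varepsilon^2
\qquad\text{and}\qquad
\max_i\big\|\wh\pi_i-\pi_i-\Delta\pi_i\big\|_1\lesssim\varepsilon^2 .
\]
\end{thm}
\begin{proof}See Section~\ref{pf:main}.\end{proof}

\begin{rem}\label{rem:compare}
Theorem 6 of \cite{BFH} asserts, with the same probability and after relabelling, that
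\[
\wh\pi_i(k)-\pi_i(k)=(1+\eta_i)\Delta\pi_i(k)+\Psi_{ik},\qquad |\eta_i|\lesssim K\varepsilon_1,\quad|\Psi_{ik}|\lesssim\varepsilon_3 .
\]
Their $\varepsilon_1$ is a sum of positive terms, one of which is our $\varepsilon$. Their $\varepsilon_3$ is a sum of positive terms, one of which is $K\varepsilon_1^2$. Their hypotheses include $\Delta_r>2\phi>C_{\rm SP}\varepsilon_1$ and $\varepsilon_1\le C$ for suitable constants. As here, the second constant is a small one: the proof of their Lemma 3 absorbs a term $\varepsilon_1\|\wh a_i-a_i^*\|$ into the left side of an inequality. Thus Theorem~\ref{thm:main} implies their theorem, with $\eta_i=0$ and $\sum_k|\Psi_{ik}|\lesssim\varepsilon_3/K$.

Their further growth conditions are not needed. For instance, when $K,\beta_n\asymp1$, those conditions force $n\theta^2\gtrsim n^{2/3}$, whereas $\varepsilon\le c_0$ asks only that $n\theta^2$ exceed a large multiple of $\log n$.
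\end{rem}

\begin{rem}\label{rem:loops}
We have defined $H$ as it is defined in \cite{BFH}. In the case without self-loops, some of their proofs use the eigenpairs of $\mathbb EX=H-\diag(H)$ and the noise $X-\mathbb EX$ instead. Theorem~\ref{thm:main} also holds when $\Delta_r$ and $\Delta\pi_i$ are defined from these; see Section~\ref{pf:loops}.
\end{rem}

\section{Distributional Theory and Rank Inference}\label{sec:dist}
Fix $s\ge1$ and pairs $\mathcal I=\{(i_1,k_1),\dots,(i_s,k_s)\}$. Let $\wh\pi_{\mathcal I},\pi_{\mathcal I},\Delta\pi_{\mathcal I}\in\R^s$ collect the corresponding entries, with labels as in Theorem~\ref{thm:main}. By linearity, $\Delta\pi_{\mathcal I}=\sum_{a\le b}W_{ab}\,\omega_{ab}$ for deterministic vectors $\omega_{ab}$. Let $\Sigma$ be the covariance matrix of this sum. We recover \cite[Theorem 7]{BFH}, with $\varepsilon^2$ in place of $\varepsilon_3$.

\begin{cor}\label{cor:clt}
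In the setting of Theorem~\ref{thm:main}, suppose that $\max_{a\le b}\|\Sigma^{-1/2}\omega_{ab}\|\to0$ and $\varepsilon^2\|\Sigma^{-1/2}\|\to0$. Then
\[
\sup_{\mathcal D\subset\R^s\ \rm convex}\big|\mathbb P(\wh\pi_{\mathcal I}-\pi_{\mathcal I}\in\mathcal D)-\mathbb P(\mathcal N(0,\Sigma)\in\mathcal D)\big|\to0 .
\]
\end{cor}
\begin{proof}See Section~\ref{pf:clt}.\end{proof}

The justification of the bootstrap for ranks in \cite{BFH} uses the estimator only through a uniform bound on $\wh\pi_i(k)-\pi_i(k)-\Delta\pi_i(k)$. Theorem~\ref{thm:main} provides that bound, and we have nothing to add to the rest of their argument.

\section{Proof Outline}\label{sec:outline}
All the probability behind Theorem~\ref{thm:main} is in the first lemma.

\begin{lem}\label{lem:noise}
Let $\tau=C_0\sqrt{d\log n}=C_0\sigma\delta$, with $C_0$ a large constant. With probability $1-O(n^{-10})$,
\[
\|W\|\le\tau,\qquad\|U^\top WU\|\lesssim\sigma\delta^2,\qquad
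\|W^mA\|_{2,\infty}\le(3\tau)^m\|A\|_{2,\infty}\quad\text{for all }m\ge0,\ A\in\{U,u_1\}.
\]
\end{lem}
\begin{proof}See Section~\ref{pf:noise}.\end{proof}

Iterating the eigenvector equation expresses $\wh U$ as a series in the matrices $W^mU$. By Lemma~\ref{lem:noise} the series converges geometrically in every row, and this gives Theorem~\ref{thm:spec}. The second lemma linearises the whole of \eqref{eq:map} at once. It allows any invertible $T$, so no rotation has to be identified.

\begin{lem}\label{lem:delta}
For every $Z$ we have $\|\cL_i(Z)\|_1\lesssim\sqrt n\,\|Z\|_{2,\infty}$. Let $V=(U+Z)T$ with $T$ invertible, let $\Gamma$ be diagonal, and suppose that
\[
\sqrt n\,\|Z\|_{2,\infty}\le\eta,\qquad\sqrt n\,\|Ve_1-u_1\|_\infty\le\eta,\qquad\|T\Gamma T^\top-\Lambda\|\le\sigma\zeta,
\]
where $\eta$ and $\zeta$ are below a small constant. Then, for every $i$, $\cM_i(V,\Gamma)$ is well defined and
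\[
\|\cM_i(V,\Gamma)-\pi_i-\cL_i(Z)\|_1\lesssim\eta^2+\zeta .
\]
\end{lem}
\begin{proof}See Section~\ref{pf:delta}.\end{proof}

We use Lemma~\ref{lem:delta} twice. At $(\wh U,\wh\Lambda)$ it gives the expansion. Along the direction \eqref{eq:dot} it shows that the two forms of the linear term agree up to $O(\varepsilon^2)$.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Lemma~\ref{lem:noise}}\label{pf:noise}
We use the matrix Bernstein inequality \cite[Theorem 6.1.1]{Tropp} in the following form. Let $S_l$ be independent centred matrices with both dimensions at most $n$. Suppose that $\|S_l\|\le b$, and that $\sum_l\mathbb ES_lS_l^\top$ and $\sum_l\mathbb ES_l^\top S_l$ have norm at most $v$. Then $\|\sum_lS_l\|\lesssim\sqrt{v\log n}+b\log n$ with probability at least $1-n^{-12}$. We apply it $O(n^2)$ times.

The diagonal part of $W$ has norm $O(1)$. The entries above the diagonal are centred, bounded by $1$, and have variance $O(\theta^2)$. Taking $b=1$ and $v\lesssim d$ gives $\|W\|\le\tau$. Taking $b,v\lesssim1$ gives $|u_k^\top Wu_l|\lesssim\log n$ for all $k,l\le K$, so $\|U^\top WU\|\lesssim K\log n\le\sigma\delta^2$.

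For the powers, run the power iteration while keeping row $i$ equal to zero:
\[
Y^{0,i}=(I-e_ie_i^\top)A,\qquad Y^{m+1,i}=(I-e_ie_i^\top)WY^{m,i}.
\]
The matrix $Y^{m,i}$ does not depend on the $i$th row or column of $W$. Conditionally on it, apply Bernstein's inequality to $\sum_{j\ne i}W_{ij}Y^{m,i}_j$, with $b=\|Y^{m,i}\|_{2,\infty}$ and $v\lesssim db^2$. This gives
\begin{equation}\label{eq:row}
\|e_i^\top WY^{m,i}\|\le\tau\|Y^{m,i}\|_{2,\infty}\qquad(i\le n,\ m<n).
\end{equation}
Let $s_m=\max_i\|W^mA-Y^{m,i}\|$, so that $s_0=\|A\|_{2,\infty}$. Row $i$ of $Y^{m,i}$ vanishes, so $\|W^mA\|_{2,\infty}\le s_m$, and therefore $\|Y^{m,i}\|_{2,\infty}\le2s_m$. Now
\[
W^{m+1}A-Y^{m+1,i}=W(W^mA-Y^{m,i})+e_ie_i^\top WY^{m,i},
\]
and \eqref{eq:row} yields $s_{m+1}\le3\tau s_m$. This proves the claim for $m\le n$. For $m>n$ it follows from $\|W^mA\|\le\tau^m\sqrt n\,\|A\|_{2,\infty}$. \qed

\subsection{Proof of Theorem~\ref{thm:spec}}\label{pf:spec}
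The argument is deterministic, given the bounds of Lemma~\ref{lem:noise}. By Weyl's inequality and Lemma~\ref{lem:pop}, $\|\wh\Lambda^{-1}\|\lesssim1/\sigma$, and $|\lambda_k|\le(1-c_1/2)\wh\lambda_1$ for $k\ge2$. Put
\[
J=U^\top\wh U,\qquad T=\Lambda J\wh\Lambda^{-1}.
\]
The equation $(H+W)\wh U=\wh U\wh\Lambda$ reads $\wh U=UT+W\wh U\wh\Lambda^{-1}$. Since $\|W\|\|\wh\Lambda^{-1}\|\lesssim\delta$, iteration gives
\begin{equation}\label{eq:series}
\wh U=\sum_{m\ge0}W^mU\,T\wh\Lambda^{-m}.
\end{equation}
Also $\|\wh U-UT\|\lesssim\delta$, so the singular values of $T$ are $1+O(\delta)$. Replacing $\wh U$ by $UT$ in $U^\top W\wh U$ or $\wh U^\top W\wh U$ costs $O(\tau\delta)$, so both matrices have norm $O(\sigma\delta^2)$. In particular,
\begin{equation}\label{eq:JT}
\|J-T\|=\|U^\top W\wh U\wh\Lambda^{-1}\|\lesssim\delta^2,\qquad\|J^{-1}\|\lesssim1 .
\end{equation}

The relation $T\wh\Lambda=\Lambda J$ gives two identities:
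\begin{align}
(T\wh\Lambda T^\top-\Lambda)J&=T(J^\top\Lambda J-\wh\Lambda)=-T\,\wh U^\top W\wh U,\notag\\
T\wh\Lambda^{-1}T^{-1}-\Lambda^{-1}&=(T-J)\wh\Lambda^{-1}T^{-1}.\label{eq:inv}
\end{align}
The first proves the first bound in \eqref{eq:T}. The right side of the second has norm $O(\delta^2/\sigma)$. By \eqref{eq:series},
\[
Z=\wh UT^{-1}-U=\sum_{m\ge1}W^mU\,T\wh\Lambda^{-m}T^{-1}.
\]
By Lemma~\ref{lem:noise}, the rows of the $m$th term have norm $\lesssim(C\delta)^m\sqrt{K/n}$. Summing, and using \eqref{eq:inv} in the term $m=1$, proves \eqref{eq:Z}.

It remains to treat $\wh u_1$. We have $T_{k1}=\lambda_kJ_{k1}/\wh\lambda_1$. Hence $T_{11}\ge0$, and $|T_{k1}|\le(2/c_1)|J_{k1}-T_{k1}|$ for $k\ge2$. So $Te_1=T_{11}e_1+x$ with $\|x\|\lesssim\delta^2$ by \eqref{eq:JT}, and then $T_{11}=1+O(\delta)$. The first column of \eqref{eq:series} is
\[
\wh u_1=\sum_{m\ge0}\wh\lambda_1^{-m}W^m(T_{11}u_1+Ux).
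\]
Lemma~\ref{lem:noise} gives $\|\wh u_1-u_1\|_\infty\lesssim\delta\|u_1\|_\infty+\delta^2\|U\|_{2,\infty}\lesssim\delta/\sqrt n$. \qed

\subsection{Proof of Theorem~\ref{thm:vh}}\label{pf:vh}
Since $\|z_j^*\|\lesssim\sqrt K$, Theorem~\ref{thm:spec} gives, for some $\nu\asymp\varepsilon$ and all $j$,
\begin{equation}\label{eq:points}
\|\wh z_j-T^\top z_j^*\|\le\|T\|\,\frac{\|Z_j\|+|\wh u_1(j)-u_1(j)|\,\|z_j^*\|}{\wh u_1(j)}\le\nu .
\end{equation}
We show by induction that each step selects a pure node of a new community. Suppose the earlier steps have selected one pure node from each community in a proper subset $S$ of $\{1,\dots,K\}$. In $T^\top B^*$, replace column $k$, for each $k\in S$, by the point $\wh z_j$ selected from $\VV_k$. The resulting matrix $\wt B$ is within $\sqrt K\nu$ of $T^\top B^*$, so its singular values are $\asymp\sqrt K$. Also $\|\wh z_j-\wt Ba_j^*\|\le2\nu$ for all $j$.

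Let $y_k$ be the projection of $\wt Be_k$ onto the orthogonal complement of the columns in $S$. Then $y_k=0$ for $k\in S$. For $k\notin S$ and $l\ne k$, both $y_k$ and $y_k-y_l$ have the form $\wt Bx$ with $x_k=1$, so their norms are $\gtrsim\sqrt K$. Thus $M=\max_k\|y_k\|\asymp\sqrt K$.

The current vector of node $j$ is within $2\nu$ of $\sum_la_j^*(l)y_l$. Let $i$ be the node selected next, and put $\bar y=\sum_la_i^*(l)y_l$. Comparison with the pure nodes shows that $\|\bar y\|\ge M-4\nu$. Therefore
\begin{equation}\label{eq:var}
\sum_la_i^*(l)\|y_l-\bar y\|^2=\sum_la_i^*(l)\|y_l\|^2-\|\bar y\|^2\le8M\nu .
\end{equation}
Let $y_k$ be nearest to $\bar y$. Then $\|y_k-\bar y\|^2\le8M\nu<\|\bar y\|^2$, so $k\notin S$. For $l\ne k$ we have $\|y_l-\bar y\|\ge\|y_l-y_k\|/2\gtrsim\sqrt K$. Hence \eqref{eq:var} gives $1-a_i^*(k)\lesssim\nu/\sqrt K$, and so $\|z_i^*-B^*e_k\|\lesssim\nu$. For large $C_{\rm SP}$ this is less than $\Delta_r$, which forces $i\in\VV_k$ and completes the induction.

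Finally, let $i$ be the node selected from $\VV_k$. By \eqref{eq:points}, $\|\wh z_j-\wh z_i\|\le2\nu\le\phi$ if $j\in\VV_k$, and $\|\wh z_j-\wh z_i\|\ge(1-O(\delta))\Delta_r-2\nu>\phi$ otherwise. \qed

\subsection{Proof of Lemma~\ref{lem:delta}}\label{pf:delta}
By Lemma~\ref{lem:pop}, the rows of $E=\Theta^{-1}ZQ^{-1}$ satisfy
\[
\|E_j\|_1\le\sqrt K\,\theta_j^{-1}\|Q^{-1}\|\,\|Z_j\|\lesssim\sqrt n\,\|Z\|_{2,\infty}.
\]
The columns of $\bar E$ obey the same bound. Since $P$ has bounded entries, the bound on $\cL_i(Z)$ follows.

Put $w_j=\theta_j/V_{j1}$. From $V=\Theta(\Pi+E)QT$ we get $z_j=w_j(QT)^\top(\pi_j+E_j)$. Averaging over $\VV_k$ gives
\[
B=(QT)^\top(I+\wt E)D,\qquad D_{kk}=\frac1{|\VV_k|}\sum_{j\in\VV_k}w_j,\qquad
\wt Ee_k=\frac{\sum_{j\in\VV_k}w_jE_j}{\sum_{j\in\VV_k}w_j},
\]
with $D$ diagonal. For $j\in\VV_k$ we have $u_1(j)=\theta_jq_k$, so $w_j=(1+O(\eta))/q_k$. Thus $D_{kk}>0$, and in the $\ell_1\to\ell_1$ operator norm $\wt E=O(\eta)$ and $\wt E-\bar E=O(\eta^2)$. When we substitute in \eqref{eq:map}, $D$ cancels, and $QT$ survives only through $\wt P=QT\Gamma T^\top Q^\top$:
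\begin{equation}\label{eq:exact}
g_i/w_i=\diag\big[(I+\wt E)^\top\wt P(I+\wt E)\big]^{1/2}\,(I+\wt E)^{-1}(\pi_i+E_i).
\end{equation}

Here $\|\wt P-P\|\le\|Q\|^2\sigma\zeta\lesssim\zeta$. Also $P_{kk}=1$ and $|x^\top Py|\lesssim\|x\|_1\|y\|_1$. So the $k$th entry of the diagonal factor in \eqref{eq:exact} is $1+(P\bar E)_{kk}+O(\eta^2+\zeta)$. The vector that it multiplies is $\pi_i+E_i-\bar E\pi_i+O(\eta^2)$ in $\ell_1$. Hence, in $\ell_1$,
\[
g_i/w_i=\pi_i+h+O(\eta^2+\zeta),\qquad h=E_i-\bar E\pi_i+\diag(P\bar E)\pi_i=O(\eta).
\]
Dividing by the sum of the coordinates, which is $1+\one^\top h+O(\eta^2+\zeta)$, gives $\pi_i+(I-\pi_i\one^\top)h+O(\eta^2+\zeta)$. \qed

\subsection{Proof of Theorem~\ref{thm:main}}\label{pf:main}
Work on the event of Lemma~\ref{lem:noise}. By Theorem~\ref{thm:vh}, $\wh\pi_i=\cM_i(\wh U,\wh\Lambda)$ after relabelling. By Theorem~\ref{thm:spec}, Lemma~\ref{lem:delta} applies with $\eta\lesssim\varepsilon$ and $\zeta\lesssim\delta^2$, and $\|\cL_i(Z-WU\Lambda^{-1})\|_1\lesssim\delta\varepsilon$. This proves the first bound.

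For the second, observe that \eqref{eq:Dpi} is the chain rule applied to \eqref{eq:map}:
\[
\Delta\pi_i=\frac{d}{dt}\Big|_{t=0}\cM_i\big(U+t\dot U,\ \Lambda+t\dot\lambda e_1e_1^\top\big).
\]
Apply Lemma~\ref{lem:delta} with $T=I$ and $Z=t\dot U$, divide by $t$, and let $t\to0$. We obtain $\|\Delta\pi_i-\cL_i(\dot U)\|_1\lesssim|\dot\lambda|/\sigma$. Since $Nu_1=0$, we have $\dot\lambda=u_1^\top Wu_1$. Moreover,
\[
N=I+U\diag\Big(-1,\frac{\lambda_2}{\lambda_1-\lambda_2},\dots,\frac{\lambda_K}{\lambda_1-\lambda_K}\Big)U^\top,
\]
and the diagonal matrix is bounded by Lemma~\ref{lem:pop}. So \eqref{eq:dot} has the form $\dot U=WU\Lambda^{-1}+UR$ with $\|R\|\lesssim\|U^\top WU\|/\sigma$. Consequently
\begin{equation}\label{eq:compare}
\|\Delta\pi_i-\cL_i(WU\Lambda^{-1})\|_1\lesssim\sqrt K\,\|U^\top WU\|/\sigma .
\end{equation}
The right side is $\lesssim\sqrt K\delta^2\le\varepsilon^2$. \qed

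\subsection{Proof of Corollary~\ref{cor:clt}}\label{pf:clt}
Inequality \eqref{eq:compare} holds with any symmetric matrix in place of $W$. Apply it to $\mathbb EW$, which is diagonal with bounded entries. Together with the first claim of Lemma~\ref{lem:delta}, this gives $\|\mathbb E\Delta\pi_i\|_1\lesssim\sqrt K/\sigma\lesssim\varepsilon^2$. By Theorem~\ref{thm:main},
\[
\Sigma^{-1/2}(\wh\pi_{\mathcal I}-\pi_{\mathcal I})=\sum_{a\le b}(X_{ab}-\mathbb EX_{ab})\,\Sigma^{-1/2}\omega_{ab}+o_{\mathbb P}(1).
\]
The summands are independent, centred and uniformly $o(1)$, and their sum has covariance $I$. By Lindeberg's theorem the left side converges in law to $\mathcal N(0,I)$. Weak convergence to an absolutely continuous law on $\R^s$ is uniform over convex sets \cite{Rao}, and $\Sigma^{-1/2}$ preserves convexity. \qed

\subsection{Proof of Remark~\ref{rem:loops}}\label{pf:loops}
This subsection only translates between conventions and is not used above. Put $W'=-\diag(H)$ and $W^\circ=W-W'$. Primes denote the quantities built from the eigenpairs of $H+W'$ and the noise $W^\circ$. Note that $\|W'\|/\sigma\lesssim\theta^2/\sigma\lesssim\delta/\sqrt n\lesssim\delta^2$.

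The diagonal matrix $W'$ satisfies the bounds of Lemma~\ref{lem:noise}, so Section~\ref{pf:spec} applies to it and gives $U'=(U+Z')T'$. The series \eqref{eq:series} shows in addition that $\|Z'\|\lesssim\delta/\sqrt n$ and $\sqrt n\|Z'\|_{2,\infty}\lesssim\delta\varepsilon$. By \eqref{eq:points}, the hypothesis $\Delta_r'>2\phi$ implies $\Delta_r\ge(1-O(\delta))\Delta_r'-O(\varepsilon)\ge3\phi/2$. This suffices for Section~\ref{pf:vh}, so the first bound of Theorem~\ref{thm:main} holds.

Next, $\|U'^\top W^\circ U'\|\lesssim\sigma\delta^2$. The formula for $N$ in Section~\ref{pf:main} holds for $N'$ with one more term, which annihilates $U'$ and has norm $O(\|W'\|/\sigma)$. Hence $|\dot\lambda'|\lesssim\sigma\delta^2$, and $\dot U'=W^\circ U'\Lambda'^{-1}+U'R'+O(\delta^2/\sqrt n)$ in operator norm, with $\|R'\|\lesssim\delta^2$. Using \eqref{eq:inv} for $T'$, we get
\[
\sqrt n\,\|\dot U'T'^{-1}-WU\Lambda^{-1}\|_{2,\infty}\lesssim\delta\varepsilon .
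\]
The proof of Lemma~\ref{lem:delta} is valid for complex $Z$ and $\Gamma$, with the principal square root, because every number under a root is a positive number times $1+O(\eta+\zeta)$. Applied with $T=T'$, it shows that
\[
f(t)=\cM_i\big(U'+t\dot U',\ \Lambda'+t\dot\lambda'e_1e_1^\top\big)-\pi_i-t\,\cL_i(WU\Lambda^{-1})
\]
is holomorphic on the unit disc, with $\|f(t)\|_1\lesssim\varepsilon^2$ there. Its derivative at $0$ is $\Delta\pi_i'-\cL_i(WU\Lambda^{-1})$, which is $O(\varepsilon^2)$ in $\ell_1$ by Cauchy's estimate. This gives the second bound. \qed

\end{document}
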